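\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\nr}{nr}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\title{Super-Golden-Gates without the Ramanujan Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parzanchevski and Sarnak attached to the Platonic solids gate sets whose circuits cover $PU(2)$ optimally and can be navigated efficiently. Their proof of the covering property rests on the Jacquet--Langlands correspondence and on the Ramanujan Conjectures for classical and Hilbert modular forms. We give a short elementary proof, in which these are replaced by one sieve estimate for quaternions near the identity. The proof also removes the logarithmic factors: the $N$ circuits of a given $T$-count meet almost every ball of volume $V$ as soon as $NV\to\infty$.
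\end{abstract}

\section{Introduction}

An operation on one qubit is, up to a phase, an element of $G=PU(2)$. A quantum computer has finitely many gates at its disposal, and it approximates the other elements of $G$ by words in them. In fault-tolerant designs the gates in some finite group $C$ are cheap, while one further gate $T$ is expensive. Building on \cite{LPS87,Sar15}, Parzanchevski and Sarnak \cite{PS18} found pairs $(C,T)$, with $T$ an involution, which use $T$ about as sparingly as volume allows. They called them Super-Golden-Gates. The aim of this note is to prove their theorem by elementary means.

We identify $G$ with $\mathbb{H}^\times/\RR^\times\cong SO(3)$, where $\mathbb{H}$ is the algebra of Hamilton quaternions, by
\[
x_0+x_1\qi+x_2\qj+x_3\qk\longmapsto
\begin{pmatrix}x_0+ix_1&x_2+ix_3\\-x_2+ix_3&x_0-ix_1\end{pmatrix},
\]
and write $\nr\alpha=\alpha\bar\alpha$. Volume refers to the Haar probability measure, and balls to the bi-invariant metric $d(x,y)=(1-|\mathrm{tr}(x^*y)|/2)^{1/2}$. Thus a quaternion $\alpha$ with real part $x_0$ has $d(\alpha,1)^2=1-|x_0|/\sqrt{\nr\alpha}$. The ball $B_\varepsilon$ of radius $\varepsilon\le1$ about $1$ has volume $\asymp\varepsilon^3$.

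Put $\omega=(1+\qi+\qj+\qk)/2$ and $\varphi=(1+\sqrt5)/2$. The five gate sets of \cite[\S1]{PS18} are the following, where $T$ is the image of $\tau$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c}
&\text{generators of }C&\tau&R&\pi=\nr\tau&q\\\hline
\text{Pauli}&\qi,\ \qj&\qi+\qj+\qk&\ZZ&3&3\\
\text{Min.\ Clifford}&\omega&\qj+\frac{\qk-\qj}{\sqrt2}&\ZZ[\sqrt2]&2-\sqrt2&2\\
\text{Hurwitz}&\omega,\ \qi&3\qi+\qj+\qk&\ZZ&11&11\\
\text{Clifford}&\omega,\ \frac{1+\qi}{\sqrt2}&\qi+\frac{\qi+\qj}{\sqrt2}+(1-\sqrt2)\qk&\ZZ[\sqrt2]&5-\sqrt2&23\\
\text{Icosahedral}&\omega,\ \frac{\qi+\varphi^{-1}\qj+\varphi\qk}{2}&(2+\varphi)\qi+\qj+\qk&\ZZ[\varphi]&7+5\varphi&59
\end{array}
\]
In each row $R/\pi R=\FF_q$ and $|C|=q+1$. Let $\widetilde C$ be the group of quaternions of norm one lying over $C$, and let $\cO$ be the $R$-algebra generated by $\widetilde C$ and $\tau$. A \emph{circuit of $T$-count $t$} is a word $c_0Tc_1\cdots Tc_t$ with all $c_j\in C$ and $c_1,\dots,c_{t-1}\ne1$. For $t\ge1$ there are $N=(q+1)^2q^{t-1}$ of them.

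\begin{thm}\label{thm:main}
For each of the five gate sets there are $\delta,v_1,v_2>0$ such that the following hold for all $t\ge1$ and $0<V\le1$.
\begin{enumerate}
\item Distinct circuits represent distinct elements of $G$. The group $\langle C,T\rangle\cong C*\ZZ/2\ZZ$ is dense in $G$.
\item The elements of $T$-count $t$ are exactly the images of the $\alpha\in\cO\setminus\pi\cO$ with $\nr\alpha=\pi^t$. The circuit can be computed from $\alpha$ in time polynomial in $t$.
\item For all $x\in G$ outside a set of volume $O((NV)^{-\delta})$, the ball of volume $V$ about $x$ contains an element of $T$-count $t$.
\item Every ball of volume at least $v_1N^{-1/2}$ contains an element of $T$-count $t$, and some ball of volume $v_2N^{-3/4}$ contains none.
\end{enumerate}
\end{thm}

This is the theorem of \cite{PS18}, with both covering statements sharpened. There, almost all balls are shown to be met when $NV/(\log N)^2\to\infty$, and the proof that all balls are met needs $V\gg N^{-1/2}\log N$. By (3), the condition $NV\to\infty$ is enough, just as it is for random points. Part (2) is also the property of the gates on which the heuristic approximation algorithm of Ross and Selinger runs; see Section~\ref{sec:nav}.

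The depth of the original proof lies in the covering statements. They are deduced from the optimal bound for Hecke operators on $L^2(G)$. That bound comes from the Jacquet--Langlands correspondence \cite{JL70} and the Ramanujan Conjectures over $\mathbb{Q}$, $\mathbb{Q}(\sqrt2)$ and $\mathbb{Q}(\sqrt5)$, and so from the Weil conjectures and the cohomology of Shimura varieties \cite{Del74,HT01}. We use instead the upper bound
\begin{equation}\label{eq:intro}
\#\{\gamma\in B_\varepsilon\text{ of $T$-count }t\}\ll\varepsilon^3N+N^{2/5}.
\end{equation}
Such a bound is accessible because a cap about $1$ confines the coordinates of a quaternion to intervals. Fixing two coordinates leaves a sum of two squares, and the number of representations by two squares is bounded on average. From \eqref{eq:intro} it follows that the balls about the circuits have bounded overlap in mean square when $NV\asymp1$. This one fact forces a spectral gap. After that the size of the gap is immaterial, since a bounded number of further gates spreads the balls over nearly all of $G$.

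The proof is given in full. Beyond the first facts of algebraic number theory, it uses Mertens' estimates and the classical description of the closed subgroups and representations of $SO(3)$. No automorphic forms, exponential sums, adeles or Bruhat--Tits trees appear.

The ingredients have a history. The substitution of lattice point counts for the Ramanujan Conjectures is due to Sarnak and Xue \cite{SX91}. Gamburd, Jakobson and Sarnak \cite{GJS99} obtained spectral gaps in $SU(2)$ by counting quaternions, and Proposition~\ref{prop:gap} is a version of their argument. That a density estimate and a gap together yield optimal almost covering is the theme of the appendix to \cite{Sar15}. The possibility is noted in \cite[\S3.1]{PS18} and developed in \cite{GK19,GK20,DEP25}. The density hypotheses in these works allow the loss of a small power or of a power of the logarithm, and what makes the present proof work at full strength is that \eqref{eq:intro} loses nothing. For this we use Selberg's sieve \cite{Sel47} and the method of Erd\H{o}s \cite{Erd52}, as developed in \cite{Shi80,NT98}. Bounds of that kind were applied to close pairs of lattice points on $S^2$ in \cite{BRS17}. On Ramanujan graphs of large girth, the analogous logarithm was removed by Nestoridi and Sarnak \cite{NS21}.

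We do not recover the optimal eigenvalue bound itself, which gives a better rate of decay than (3) once $NV$ exceeds a large power of $\log N$. Nor do we treat the separate results of \cite{PS18} on NP-completeness, on four-square representations of arbitrary integers, and on Ramanujan digraphs.

Section~\ref{sec:squares} contains the count. Section~\ref{sec:cover} deduces the covering properties, over any totally real field and for any totally definite quaternion algebra. Section~\ref{sec:gates} treats the five gate sets and completes the proof of Theorem~\ref{thm:main}.

\section{Sums of squares in a small cap}\label{sec:squares}

Let $K\subset\RR$ be a totally real field of degree $k$, with ring of integers $R$. Fix totally positive $a,b\in R$ and a finite set $\Sigma$ of prime ideals which includes the divisors of $2ab$. Implied constants may depend on these data. The norm of an ideal $\fd$ is written $|\fd|$, and $P$ always denotes a prime ideal.

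\begin{prop}\label{prop:count}
Let $m\in R$ be totally positive with all its prime factors in $\Sigma$, and let $X=|(m)|$. For $0<\varepsilon\le1$, the number of $x\in R^4$ with
\begin{equation}\label{eq:cap}
x_0^2+ax_1^2+b(x_2^2+ax_3^2)=m,\qquad x_0\ge(1-\varepsilon^2)\sqrt m
\end{equation}
is $O(\varepsilon^3X+X^{2/5})$.
\end{prop}

The proof occupies this section. We use the following standard facts about a fixed number field. There are $O(y)$ ideals of norm at most $y$. An ideal $\fd$ has $|\fd|^{o(1)}$ divisors. Finally, Mertens' estimates hold for $y\ge2$ (see \cite{Ros99}):
\begin{equation}\label{eq:mertens}
\sum_{|P|\le y}\frac{\log|P|}{|P|}=\log y+O(1),\qquad
\sum_{|P|\le y}\frac1{|P|}=\log\log y+O(1).
\end{equation}

We regard $R$ as a lattice in $\RR^k$, and call a product of $k$ intervals a \emph{box}. A box of volume $H\ge1$ contains
\begin{equation}\label{eq:box}
c_KH/|\fd|+O(H^{1-1/k})
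\end{equation}
points of any given residue class modulo $\fd$, where $1/c_K$ is the covolume of $R$. Indeed, multiplication by an element of $K^\times$ takes boxes to boxes. By the finiteness of the class number and the unit theorem, we can use it to turn $\fd$ into one of finitely many ideals while making all the sides $\asymp(H/|\fd|)^{1/k}$. The error is then bounded by the number of lattice cells meeting the boundary.

\subsection{Reduction to two squares}

The number of solutions increases with $\varepsilon$, so it suffices to prove the bound $O(\varepsilon^3X)$ for $\varepsilon\ge X^{-1/5}$. Each $x_j$ lies in a box of volume $O(X^{1/2})$, so we may also suppose that $X$ is large.

A solution of \eqref{eq:cap} satisfies $(1-\varepsilon^2)\sqrt m\le x_0\le\sqrt m$ and $ax_1^2\le2\varepsilon^2m$ in the given embedding of $K$. In each other embedding it satisfies $x_0^2\le m$ and $ax_1^2\le m$. These inequalities confine $x_0$ and $x_1$ to boxes of volumes $\asymp\varepsilon^2X^{1/2}$ and $\asymp\varepsilon X^{1/2}$, both of which are $\gg X^{1/10}$. There are $\asymp\varepsilon^3X$ pairs $(x_0,x_1)\in R^2$ in these boxes. Choose one uniformly at random, write $\E$ for the expectation, and put
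\[
F=m-x_0^2-ax_1^2 .
\]
The norm of $F$ is at most $2^kX$ in absolute value.

If $F=0$ then $x_2=x_3=0$. Otherwise we must count the integers $z=x_2+x_3\sqrt{-a}$ of $K'=K(\sqrt{-a})$ with $z\bar z=F/b$. If two of them generate the same ideal, their quotient is an algebraic integer with all conjugates of modulus $1$, hence one of the finitely many roots of unity in $K'$. So there are $O(\rho(F))$ choices for $(x_2,x_3)$, where $\rho$ is the multiplicative function on ideals defined by
\[
\rho(P^\nu)=\begin{cases}\#\{\text{ideals of $K'$ of relative norm }P^\nu\}&P\notin\Sigma,\\ \nu+1&P\in\Sigma.\end{cases}
\]
We have $\rho(P^\nu)\le\nu+1\le2^\nu$ for all $P$. Applying \eqref{eq:mertens} to $K'$ and to $K$ gives
\begin{equation}\label{eq:rho}
\sum_{|P|\le y}\frac{\rho(P)-1}{|P|}\le O(1).
\end{equation}
With the convention $\rho(0)=0$, it remains to show that
\begin{equation}\label{eq:goal}
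\E\,\rho(F)\ll1 .
\end{equation}

\subsection{The sieve}

Put $Z=X^{1/(100k)}$. By \eqref{eq:box}, each of the independent variables $x_0,x_1$ falls in a given class modulo $\fd$ with probability $1/|\fd|+O(Z^{-10})$. So if $|\Phi|\le1$ and $\Phi$ depends only on $(x_0,x_1)$ modulo $\fd$, then
\begin{equation}\label{eq:equi}
\E\,\Phi=\E^*\Phi+O(|\fd|Z^{-10}),
\end{equation}
where $\E^*$ is the average over all pairs of residues. Under $\E^*$, functions with coprime moduli are independent.

Let $g(\fd)=\E^*1_{\fd\mid F}$, a multiplicative function. We have
\begin{equation}\label{eq:g}
g(P^\nu)=(1\pm|P|^{-1})|P|^{-\nu}\quad(P\notin\Sigma),\qquad
g(P^\nu)\ll|P|^{-\nu/2}\quad(P\in\Sigma).
\end{equation}
The first formula holds because the conic $x_0^2+ax_1^2=m$ has $|P|\pm1$ points modulo $P$, all smooth. For the second, fix $x_0$. Any two solutions $x_1,x_1'$ satisfy $P^\nu\mid a(x_1-x_1')(x_1+x_1')$, so they agree up to sign modulo $P^{\nu'}$ for some $\nu'\ge\nu/2-O(1)$.

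\begin{lem}\label{lem:sieve}
Let $|\fa|\le Z$ and $2\le y\le Z^{1/2}$. Let $\mathcal P$ be the set of primes $P\notin\Sigma$ with $|P|\le y$ and $P\nmid\fa$. The probability that $\fa\mid F$ and that no $P\in\mathcal P$ divides $F$ is at most
\[
3g(\fa)\prod_{P\in\mathcal P}(1-g(P))+O(Z^{-5}).
\]
\end{lem}

\begin{proof}
For $P\in\mathcal P$ we have $g(P)\le4/9$, so $h(P):=g(P)/(1-g(P))\le1$. Let $\xi_P$ equal $-1$ if $P\mid F$ and $h(P)$ otherwise. Then $\E^*\xi_P=0$ and $\E^*\xi_P^2=h(P)$. Extend $\xi$ and $h$ multiplicatively to the squarefree products $\fd$ of primes in $\mathcal P$, and put
\[
\Lambda=\sum_{|\fd|\le Z}\xi_\fd,\qquad W=\sum_{|\fd|\le Z}h(\fd)\ge1 .
\]
On the event in question $\Lambda=W$, so its probability is at most $W^{-2}\,\E(1_{\fa\mid F}\Lambda^2)$. By independence, $\E^*(1_{\fa\mid F}\Lambda^2)=g(\fa)W$. Expanding the square gives $O(Z^2)$ terms, each with a modulus of norm at most $Z^3$. By \eqref{eq:equi}, the probability is therefore at most $g(\fa)/W+O(Z^{-5})$.

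Now form a random $\fd$ by including each $P\in\mathcal P$ independently with probability $g(P)$. The probability that $|\fd|\le Z$ is exactly $W\prod_{\mathcal P}(1-g(P))$. By \eqref{eq:mertens} and \eqref{eq:g}, the mean of $\log|\fd|$ is at most $\log y+O(1)\le\frac23\log Z$. So this probability is at least $1/3$, by Markov's inequality.
\end{proof}

\subsection{The mean number of representations}

We now prove \eqref{eq:goal}. Let $F\ne0$, and put $\kappa=200k$, so that $|(F)|\le X^2=Z^\kappa$. List the prime factors of $F$, with multiplicity, in order of nondecreasing norm. Let $\fa$ be the longest initial product of norm at most $Z$. Let $u$ be the least of $2,4,8,\dots$ for which $(F)/\fa$ has no prime factor of norm at most $y:=Z^{1/u}$. Then
\begin{equation}\label{eq:smooth}
Z/y^2\le|\fa|\le Z,\qquad\text{and}\qquad |P|\le y^2\ \text{ for all }P\mid\fa .
\end{equation}
This is trivial for $u=2$. For $u>2$ it holds because, by the minimality of $u$, the prime following $\fa$ in the list has norm at most $y^2$.

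Consider first the $F$ for which $\log y<3\kappa$. Then $|\fa|\asymp Z$, and $\fa$ is composed of primes from a fixed finite set. There are $(\log Z)^{O(1)}$ such ideals. By \eqref{eq:equi} and \eqref{eq:g}, each divides $F$ with probability $O(Z^{-1/2})$. Since $\rho(F)\ll Z^{1/4}$ by the divisor bound, these $F$ contribute $O(1)$ to \eqref{eq:goal}.

Now fix $u$ with $\eta:=\kappa/\log y\le1/3$, and note that $e^{\kappa u}=Z^\eta\le Z^{1/3}$. Counted with multiplicity, at most $\kappa u$ prime factors of $F$ have norm greater than $y$. All the others belong to $\fa$. Hence
\[
\rho(F)\le2^{\kappa u}\rho_y(\fa),
\]
where $\rho_y$ is the multiplicative function with $\rho_y(P^\nu)=\rho(P^\nu)$ for $|P|\le y$ and $\rho_y(P^\nu)=1$ otherwise. We bound the probability of each pair $(u,\fa)$ by Lemma~\ref{lem:sieve}, and sum over the $\fa$ satisfying \eqref{eq:smooth}. As $\rho_y(\fa)\le|\fa|\le Z$, the error terms add up to $O(Z^{-2})$. In the main terms we insert the factor $e^{-\kappa(u-2)}|\fa|^\eta$, which is at least $1$ by \eqref{eq:smooth}, and then drop the restriction on the size of $\fa$. Their sum is thus
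\begin{equation}\label{eq:euler}
\ll(2/e)^{\kappa u}\prod_{|P|\le y^2}\Big(\theta_P+\sum_{\nu\ge1}\rho_y(P^\nu)g(P^\nu)|P|^{\nu\eta}\Big),
\end{equation}
where $\theta_P=1-g(P)$ if $P\notin\Sigma$ and $|P|\le y$, and $\theta_P=1$ otherwise.

We estimate the factors by \eqref{eq:g}, using $\eta\le1/3$ and $|P|^\eta=1+O(\log|P|/\log y)$. Those with $P\in\Sigma$ are bounded. The others are $1+O(1/|P|)$ when $y<|P|\le y^2$, and
\[
1+\frac{\rho(P)-1}{|P|}+O\Big(\frac{\log|P|}{|P|\log y}+\frac1{|P|^{4/3}}\Big)
\]
when $|P|\le y$. By \eqref{eq:mertens} and \eqref{eq:rho}, the product in \eqref{eq:euler} is $O(1)$. So each of the $O(\log\log Z)$ values of $u$ contributes $O((2/e)^{\kappa u}+Z^{-2})$. Summing over $u$ proves \eqref{eq:goal}, and with it Proposition~\ref{prop:count}.\qed

\section{Spectral gap and covering}\label{sec:cover}

Let $S=S^{-1}\subset G$ have $q+1\ge3$ elements. A word in $S$ is \emph{reduced} if no letter is followed by its inverse. We assume:
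\begin{itemize}
\item[(i)] Distinct reduced words represent distinct elements of $G$.
\item[(ii)] The elements of $S$ are images of quaternions of one norm $\pi$, with $|(\pi)|=q$, which lie in an order of a totally definite quaternion algebra $D\subset\mathbb H$ over a totally real field $K\subset\RR$.
\end{itemize}
Let $S_t$ be the set of reduced words of length $t$, so that $q^t\le|S_t|\le2q^t$. Constants may now depend on $S$.

\begin{thm}\label{thm:cover}
There are $\delta,v>0$ with the following properties.
\begin{enumerate}
\item The centers of the balls of volume $V$ which miss $S_t$ form a set of volume $O((q^tV)^{-2\delta})$.
\item Every ball of volume at least $vq^{-t/2}$ meets $S_t$.
\end{enumerate}
\end{thm}

\subsection{The second moment}

Let $G$ act on $L^2(G)$ by $\gamma f(x)=f(\gamma^{-1}x)$. Define the self-adjoint operators
\[
A_t=\sum_{\gamma\in S_t}\gamma,\qquad U_t=A_t+A_{t-2}+A_{t-4}+\cdots,\qquad U_{-1}=0 .
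\]
Multiplying words gives $A_1^2=A_2+(q+1)A_0$ and $A_1A_t=A_{t+1}+qA_{t-1}$ for $t\ge2$. Hence $U_{t+1}=A_1U_t-qU_{t-1}$ for $t\ge0$, and induction on $r$ yields
\begin{equation}\label{eq:add}
U_{r+s}=U_rU_s-qU_{r-1}U_{s-1}\qquad(r,s\ge0).
\end{equation}
Throughout this section $f=V^{-1}1_{B_\varepsilon}$, where $V$ is the volume of $B_\varepsilon$.

\begin{prop}\label{prop:moment}
For all $t\ge0$ and $0<\varepsilon\le1$ we have $\|U_tf\|\ll q^t+(q^t/V)^{1/2}$.
\end{prop}

\begin{proof}
In a suitable basis beginning with $1$, the norm form of $D$ is the form in \eqref{eq:cap}. Choose an integer $M\ge1$ which clears the denominators of the order in this basis. An element of $S_t\cap B_\varepsilon$ is then represented by a solution of \eqref{eq:cap} with $m=M^2\pi^t$. Proposition~\ref{prop:count}, with $\Sigma$ the set of primes dividing $2abM\pi$, gives
\begin{equation}\label{eq:near}
|S_t\cap B_\varepsilon|\ll\varepsilon^3q^t+q^{2t/5}.
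\end{equation}
This holds trivially for $\varepsilon>1$ as well.

Suppose that the longest common prefix of $\alpha,\beta\in S_t$ has length $t-j$. Then $\alpha^{-1}\beta\in S_{2j}$, and this element together with the prefix determines the pair. The inner product $\langle\alpha f,\beta f\rangle$ is at most $1/V$, and it vanishes unless $\alpha^{-1}\beta\in B_{2\varepsilon}$. Therefore
\[
\|A_tf\|^2\le\frac1V\sum_{j=0}^t|S_{t-j}|\,|S_{2j}\cap B_{2\varepsilon}|
\ll\sum_{j=0}^t\Big(q^{t+j}+\frac{q^{t-j/5}}V\Big)\ll q^{2t}+\frac{q^t}V .
\]
Take square roots and sum over $t,t-2,t-4,\dots$.
\end{proof}

\subsection{The gap}

Let $L^2_0$ be the space of functions of mean zero.

\begin{prop}\label{prop:gap}
The group generated by $S$ is dense in $G$, and there is $\delta>0$ such that $U_t$ has norm $O(q^{(1-\delta)t})$ on $L^2_0$.
\end{prop}

\begin{proof}
By (i) the group has exponential growth. Every proper closed subgroup of $SO(3)$ has an abelian subgroup of finite index, so the group is dense.

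By the Peter--Weyl theorem, $L^2_0$ is an orthogonal sum of irreducible representations of dimensions $n=3,5,7,\dots$, and there is one isomorphism class $\sigma_n$ for each $n$. Let $\lambda$ be an eigenvalue of $\sigma_n(A_1)$, and write $\lambda=z+q/z$ with $|z|\ge\sqrt q$. By the recurrence, the corresponding eigenvalue of $U_t$ is
\[
u_t=\sum_{j=0}^tz^j(q/z)^{t-j},
\]
so $|u_t|\le(t+1)|z|^t$. It is therefore enough to show that $\sup|z|<q$, the supremum being over all $n\ge3$ and all $\lambda$. If $z$ is not real then $|z|=\sqrt q$. So let $z$ be real. Then the terms of $u_t$ have a common sign, and $|u_t|\ge|z|^t$.

Each such $z$ satisfies $|z|<q$. Otherwise $|\lambda|=q+1$, and equality in the triangle inequality shows that every element of $S$ takes the eigenvector to plus or minus itself. By density, the eigenvector would then span a $G$-invariant line in $\sigma_n$.

It remains to consider large $n$. A rotation through the angle $\theta$ acts in $\sigma_n$ with the eigenvalues $e^{ij\theta}$, $|j|<n/2$. Take $\varepsilon=c/n$, with $c$ a small absolute constant. Then $\|\sigma_n(x)-1\|\le1/2$ on $B_\varepsilon$, so $\sigma_n(f)=\int f(x)\sigma_n(x)\,dx$ has an inverse of norm at most $2$. Let $t$ be least with $q^t\ge n^3$, so that $q^t\asymp n^3\asymp1/V$. Plancherel's formula and Proposition~\ref{prop:moment} give
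\[
\tfrac14n|z|^{2t}\le n\|\sigma_n(U_t)\sigma_n(f)\|_{HS}^2\le\|U_tf\|^2\ll q^{2t}.
\]
Thus $|z|^{2t}\ll q^{5t/3}$, that is, $|z|\le q^{5/6+o(1)}$ as $n\to\infty$. Only finitely many values of $z$ can therefore exceed $q^{6/7}$ in modulus, and each of these has $|z|<q$.
\end{proof}

\subsection{Covering}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $f_0=f-1$. Then $U_tf_0$ is the orthogonal projection of $U_tf$ to $L_0^2$, so Proposition~\ref{prop:moment} holds for $f_0$ too. Let $s\ge0$ be least with $q^sV\ge1$. Then $q^sV\le q$, and both $\|U_sf_0\|$ and $\|U_{s-1}f_0\|$ are $O(q^s)$. Applying \eqref{eq:add} with $r=t-s$, and Proposition~\ref{prop:gap} to $U_r$ and $U_{r-1}$, we obtain
\begin{equation}\label{eq:decay}
\|U_tf_0\|\ll q^{(1-\delta)(t-s)}q^s\ll q^t(q^tV)^{-\delta}\qquad\text{whenever }q^tV\ge1 .
\end{equation}

For (1) we may assume that $q^{t-2}V\ge1$. Then \eqref{eq:decay} also bounds $A_tf_0=U_tf_0-U_{t-2}f_0$. If the ball of volume $V$ about $x$ misses $S_t$, then $A_tf_0(x)=-|S_t|$. So these $x$ form a set of volume at most $q^{-2t}\|A_tf_0\|^2\ll(q^tV)^{-2\delta}$.

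For (2), consider a ball with center $x$, radius $2\varepsilon$ and volume at least $vq^{-t/2}$. The volume $V$ of $B_\varepsilon$ then satisfies $q^tV^2\gg v^2$. Let $f'=V^{-1}1_{B_\varepsilon x}$ and $f_0'=f'-1$. Right translations commute with $U_t$, so \eqref{eq:decay} holds for $f'_0$. If $v$ is large, we can use \eqref{eq:add} with $r=\lceil t/2\rceil$ and $s=\lfloor t/2\rfloor$, and then \eqref{eq:decay} four times:
\[
|\langle U_tf_0,f_0'\rangle|\le\|U_sf_0\|\,\|U_rf_0'\|+q\|U_{s-1}f_0\|\,\|U_{r-1}f_0'\|\ll q^t(q^tV^2)^{-\delta}.
\]
The same bound holds for $U_{t-2}$. Hence
\[
\langle A_tf,f'\rangle=|S_t|+\langle A_tf_0,f_0'\rangle\ge q^t\big(1-O(v^{-2\delta})\big)>0
\]
for $v$ large enough. So $\gamma B_\varepsilon$ meets $B_\varepsilon x$ for some $\gamma\in S_t$, and then $d(\gamma,x)\le2\varepsilon$.
\end{proof}

\section{The Super-Golden-Gates}\label{sec:gates}

We return to the notation of the Introduction. Parts (1) and (2) of Theorem~\ref{thm:main} are obtained in \cite{PS18} from an action on a Bruhat--Tits tree. The same idea can be carried out modulo $\pi$, where it becomes the classical factorization of quaternions (compare \cite{LPS87}).

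\subsection{Reduction modulo $\pi$}

\begin{lem}\label{lem:orders}
In each of the five cases $\cO$ is an order, and its group of elements of norm one is $\widetilde C$. Moreover $\cO/\pi\cO\cong M_2(\FF_q)$, and $C$ acts simply transitively on the lines of $\FF_q^2$.
\end{lem}

\begin{proof}
Suppose first that $q$ is odd. Then $\widetilde C$ is the quaternion group or the binary tetrahedral, octahedral or icosahedral group, in its usual coordinates \cite{CS03}. It contains $\qi,\qj,\qk$, its coordinates lie in $\frac12R$, and the table shows that $\tau$ lies in its $R$-span. So $\cO$ is this span, and $R^4\subseteq\cO\subseteq\frac12R^4$.

The elements of norm one have bounded coordinates in every embedding, so they form a finite group containing $\widetilde C$. For $q=3$ we have $\cO=\ZZ^4$, which has $8$ unit vectors. For $q=11$ we note that $\frac12\ZZ^4$ has $24$. For $q=23$ and $59$, the group $C$ is a maximal finite subgroup of $SO(3)$. In each case, therefore, this finite group is $\widetilde C$.

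As $\pi$ is odd, $\cO/\pi\cO$ is the algebra of Hamilton quaternions over $\FF_q$, which is $M_2(\FF_q)$. An element of $C$ of prime order has order $2$, $3$ or $5$. It lifts to a root in $\widetilde C$ of the $r$-th cyclotomic polynomial, with $r=4$, $3$ or $5$ respectively, and in every case $r$ divides $|C|=q+1$. Since $q\equiv-1\pmod r$, this polynomial has no root in $\FF_q$, so the element fixes no line. Thus $C$ acts freely, and hence transitively, on the $q+1$ lines.

Now let $q=2$. The relations
\[
\omega^2=\omega-1,\qquad\tau^2=-\pi,\qquad\tau\omega=(1-\omega)\tau-1
\]
show that $\cO$ is the order with basis $1,\omega,\tau,\omega\tau$. They also show that
$\omega\mapsto\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$,
$\tau\mapsto\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$
defines an isomorphism $\cO/\pi\cO\cong M_2(\FF_2)$, under which $\omega$ permutes the three lines cyclically.

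Let $\alpha=x+y\tau$ have norm one, with $x,y\in R[\omega]$. Then
\[
\nr(\alpha\omega-\omega\alpha)=\nr(y)\nr(\tau\omega-\omega\tau)=(5-3\sqrt2)\nr(y).
\]
The commutator on the left is twice the cross product of the pure parts of $\alpha$ and $\omega$, so its norm lies in $[0,3]$ in both embeddings. The only such elements of $\ZZ[\sqrt2]$ are $0,1,2,3$, while $5-3\sqrt2$ is a prime above $7$. Hence $y=0$, and $\alpha=x_0+x_1\omega$ with $x_0,x_1\in R$ and $x_0^2+x_0x_1+x_1^2=1$. This forces $x_0^2,x_1^2\le4/3$ in both embeddings, so $x_0,x_1\in\ZZ$ and $\alpha$ is a power of $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call $\alpha\in\cO$ \emph{primitive} if $\alpha\notin\pi\cO$. We use the same letter for an element of $C$ and for a lift of it to $\widetilde C$.

\emph{Uniqueness and synthesis.} The reduction of $\tau$ is nonzero, since $\pi^2\nmid\nr\tau$, and its square is zero. So its kernel and its image are one line $\ell$. If $c\neq1$ in $C$, then $c\ell\ne\ell$ by Lemma~\ref{lem:orders}, and $\tau c$ maps $\ell$ onto $\ell$. A circuit of $T$-count $t\ge1$ therefore lifts to a quaternion $c_0\tau c_1\cdots\tau c_t$ of norm $\pi^t$ whose reduction has image $c_0\ell$. In particular, this lift is primitive.

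Conversely, let $\alpha$ be primitive of norm $\pi^t$, with $t\ge1$. Its reduction has rank one, since $\alpha\bar\alpha\equiv0$ while neither factor is $0$ modulo $\pi$. So its image is $c_0\ell$ for exactly one $c_0\in C$. Then $\tau c_0^{-1}\alpha\in\pi\cO$, and as $\tau^{-1}=-\tau/\pi$ this means that
\[
\alpha=c_0\tau\alpha',\qquad\alpha'\in\cO\text{ primitive of norm }\pi^{t-1}.
\]
Since $\tau\alpha'\not\equiv0$, the image of $\alpha'$ is not $\ell$. Hence if $t\ge2$, the next step produces $c_1\ne1$. After $t$ steps we reach an element of norm one, which lies in $\widetilde C$. This writes $\alpha$ as the lift of a circuit, and by the previous paragraph each of its letters is forced. The computation takes $O(t)$ arithmetic operations on numbers of $O(t)$ bits.

Suppose that two primitive elements whose norms are powers of $\pi$ have the same image in $G$. Their quotient lies in the fraction field of $R$, and its square is a power of $\pi$. It is therefore $\pm\pi^j$, and primitivity gives $j=0$. So distinct circuits are distinct in $G$. This proves (2), and all of (1) except for density.

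\emph{Covering.} Let $S=\{cTc^{-1}:c\in C\}$, a set of $q+1$ involutions. A reduced word of length $t$ in $S$ equals
\[
c_1T(c_1^{-1}c_2)T\cdots(c_{t-1}^{-1}c_t)Tc_t^{-1},\qquad c_j\ne c_{j+1}.
\]
This is a circuit of $T$-count $t$, from which $c_1,\dots,c_t$ can be read off. So condition (i) of Section~\ref{sec:cover} holds, and the lifts $c\tau c^{-1}\in\cO$ give (ii). Density follows from Proposition~\ref{prop:gap}. Since $N\asymp q^t$, Theorem~\ref{thm:cover} gives (3) and the first half of (4).

\emph{Holes.} We use the repulsion argument of \cite{Sar15}. Let $\gamma$ have $T$-count $2j\ge2$, and lift it to $\alpha\in\cO$ of norm $\pi^{2j}$ with nonnegative real part. Then
\[
2\pi^j-(\alpha+\bar\alpha)=2\pi^jd(\gamma,1)^2
\]
is a nonzero element of $R$. If $R\ne\ZZ$, its Galois conjugate lies between $0$ and the conjugate of $4\pi^j$. Taking norms, we find that $1\le8q^jd(\gamma,1)^2$. So for even $t$, a ball of radius $\gg q^{-t/4}$ about $1$ contains no element of $T$-count $t$. If $\gamma$ has odd $T$-count $t\ge3$, then $\gamma T$ has $T$-count $t\pm1$, and the same holds for a ball about $T$. These balls have volume $\gg N^{-3/4}$. The case $t=1$ is absorbed in the constant $v_2$.\qed

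\begin{rem}
The covering step used only that $\langle C,T\rangle$ is the free product and that the conjugates of $\tau$ satisfy (ii). It therefore applies equally to the further Super-Golden-Gate sets listed in \cite[\S4.1]{PS18}. Theorem~\ref{thm:cover} also applies directly to the Golden Gates of \cite{LPS87}.
\end{rem}

\subsection{Navigation}\label{sec:nav}

We close by recalling how part (2) is used to approximate a diagonal gate $\xi=\xi_0+\xi_1\qi$ of norm one. By (2), the circuits of $T$-count $t$ within distance $\varepsilon$ of $\xi$ come from the primitive elements $\frac12(x_0+x_1\qi+x_2\qj+x_3\qk)$ of $\cO$, with $x_j\in R$, for which
\[
\xi_0x_0+\xi_1x_1\ge2(1-\varepsilon^2)\pi^{t/2},\qquad x_2^2+x_3^2=4\pi^t-x_0^2-x_1^2 .
\]
The algorithm of Ross and Selinger \cite{RS16} lists the possible $(x_0,x_1)$, which are lattice points in a convex body of fixed dimension. For each of them it factors the right side of the equation and tries to solve it. Part (2) then converts a solution into a circuit. A general target is handled through its three Euler angles, at three times the length.

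The polynomial running time of this search is conditional, here as in \cite{PS18}. It assumes fast factoring, and the unproved hypothesis that a solvable pair occurs early in the list. The gate set enters only through part (2), so these conditional conclusions of \cite{PS18} carry over under the same assumptions.

\begin{thebibliography}{DEP25}
\small
\bibitem[BRS17]{BRS17} J.~Bourgain, Z.~Rudnick and P.~Sarnak. Spatial statistics for lattice points on the sphere I: Individual results. \emph{Bull. Iranian Math. Soc.} 43 (2017). arXiv:1606.05880.
\bibitem[CS03]{CS03} J.~H. Conway and D.~A. Smith. \emph{On Quaternions and Octonions}. A K Peters, 2003.
\bibitem[Del74]{Del74} P.~Deligne. La conjecture de Weil I. \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.
\bibitem[DEP25]{DEP25} R.~Dalal, S.~Evra and O.~Parzanchevski. Optimal expansion in unitary groups I: Golden adelic groups and cutoff. arXiv:2509.09047.
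\bibitem[Erd52]{Erd52} P.~Erd\H{o}s. On the sum $\sum_{k=1}^xd(f(k))$. \emph{J. London Math. Soc.} 27 (1952), 7--15.
\bibitem[GJS99]{GJS99} A.~Gamburd, D.~Jakobson and P.~Sarnak. Spectra of elements in the group ring of $SU(2)$. \emph{J. Eur. Math. Soc.} 1 (1999), 51--85.
\bibitem[GK19]{GK19} K.~Golubev and A.~Kamber. Cutoff on graphs and the Sarnak--Xue density of eigenvalues. arXiv:1905.11165.
\bibitem[GK20]{GK20} K.~Golubev and A.~Kamber. On Sarnak's density conjecture and its applications. arXiv:2004.00373.
\bibitem[HT01]{HT01} M.~Harris and R.~Taylor. \emph{The Geometry and Cohomology of Some Simple Shimura Varieties}. Princeton University Press, 2001.
\bibitem[JL70]{JL70} H.~Jacquet and R.~P. Langlands. \emph{Automorphic Forms on $GL(2)$}. Lecture Notes in Math. 114, Springer, 1970.
\bibitem[LPS87]{LPS87} A.~Lubotzky, R.~Phillips and P.~Sarnak. Hecke operators and distributing points on $S^2$, II. \emph{Comm. Pure Appl. Math.} 40 (1987), 401--420.
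\bibitem[NS21]{NS21} E.~Nestoridi and P.~Sarnak. Bounded cutoff window for the non-backtracking random walk on Ramanujan graphs. arXiv:2103.15176.
\bibitem[NT98]{NT98} M.~Nair and G.~Tenenbaum. Short sums of certain arithmetic functions. \emph{Acta Math.} 180 (1998), 119--144.
\bibitem[PS18]{PS18} O.~Parzanchevski and P.~Sarnak. Super-Golden-Gates for $PU(2)$. \emph{Adv. Math.} 327 (2018), 869--901. arXiv:1704.02106.
\bibitem[Ros99]{Ros99} M.~Rosen. A generalization of Mertens' theorem. \emph{J. Ramanujan Math. Soc.} 14 (1999), 1--19.
\bibitem[RS16]{RS16} N.~J. Ross and P.~Selinger. Optimal ancilla-free Clifford+$T$ approximation of $z$-rotations. \emph{Quantum Inf. Comput.} 16 (2016), 901--953.
\bibitem[Sar15]{Sar15} P.~Sarnak. Letter to Scott Aaronson and Andy Pollington on the Solovay--Kitaev theorem and golden gates, with an appendix on optimal lifting of integral points, 2015.
\bibitem[Sel47]{Sel47} A.~Selberg. On an elementary method in the theory of primes. \emph{Norske Vid. Selsk. Forh.} 19 (1947), 64--67.
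\bibitem[Shi80]{Shi80} P.~Shiu. A Brun--Titchmarsh theorem for multiplicative functions. \emph{J. Reine Angew. Math.} 313 (1980), 161--170.
\bibitem[SX91]{SX91} P.~Sarnak and X.~Xue. Bounds for multiplicities of automorphic representations. \emph{Duke Math. J.} 64 (1991), 207--227.
\end{thebibliography}

\end{document}
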